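\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{bound}{Bound}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Failure of Marton's inner bound and its finite-letter extensions\\
for ternary input, binary output broadcast channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Marton's inner bound is strictly smaller than the capacity region for a broadcast channel with three input symbols and two output symbols at each of its two receivers. More generally, for every $k$ there is a channel of this size for which the $k$-letter extension of the bound is not tight. If one receiver has a third output symbol, the failure occurs in the sum-rate. The input is unconstrained and the proof needs no computer; the explicit unconstrained counterexample in the literature has $3\cdot 2^{2000000}$ input symbols. Binary input is now the only alphabet restriction under which Marton's bound could always be tight.
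\end{abstract}

\section{Introduction}

In a two-receiver broadcast channel, a sender with input $X$ has one message for a receiver who observes $Y$ and an independent message for a receiver who observes $Z$. The channel is memoryless, with transition law $T(y,z|x)$ on finite alphabets. Its capacity region is the closure of the set of rate pairs at which both messages can be decoded reliably. The model is due to Cover \cite{cov72}, and \cite{egk11} gives the formal definitions.

\subsection{Background}

The standard achievable region is the following.

\begin{bound}[Marton \cite{mar79}]
\label{bd:inner}
Let $(U,V,W)\to X\to (Y,Z)$ be a Markov chain of finite random variables. A pair of non-negative rates is achievable whenever
\begin{align*}
R_1 &\le I(U,W;Y),\\
R_2 &\le I(V,W;Z),\\
R_1+R_2 &\le \min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W).
\end{align*}
\end{bound}

Applying Bound \ref{bd:inner} to $k$ uses of the channel and dividing the rates by $k$ gives the \emph{$k$-letter Marton region}, which is also achievable. For $\alpha\ge1$, let $M_k(\alpha)$ be the supremum of $\alpha R_1+R_2$ over this region. If $M_n(\alpha)>M_k(\alpha)$ for some $n$, then the $k$-letter region, and even its closure, misses part of the capacity region.

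Evaluating the bound became possible with the perturbation method of Gohari and Anantharam \cite{goa12}, which Jog and Nair \cite{jon09} refined. Nair, Wang and Geng \cite{nwg10} examined the first and second derivatives along perturbations to rule out the maps $X=U\land V$ and $X=U\oplus V$ as non-trivial maximizers. They deduced that
\[
I(U;Y)+I(V;Z)-I(U;V)\le\max\{I(X;Y),I(X;Z)\}\qquad\text{when }|\cX|=2,
\]
which determines $M_1(1)$ for binary inputs. Sharper cardinality bounds \cite{agn19} later brought ternary inputs within numerical reach. The comparison of one and two letters \cite{ggny14}, a local tensorization theorem for binary inputs \cite{nai20}, and the experiments in \cite{gln25} were all consistent with the bound being tight.

In 2026, Liu and Huang \cite{lih26} disproved a structural conjecture of \cite{gln25}, and Huang, Liu and Liu \cite{hll26} then proved that $M_2(1)>M_1(1)$ for some channel. They start from a channel with ternary input and ternary outputs, found by computer search. Interval arithmetic certifies a gain for this channel \emph{at a prescribed input distribution}. To remove that constraint they enlarge the alphabets, and their explicit final example has $3\cdot 2^{2000000}$ inputs. This leaves open whether Marton's bound is tight for ternary input channels, and whether it is tight for channels with binary outputs.

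\subsection{Summary of results}

We answer both questions in the negative, and we do so for any fixed number of letters.

\begin{theorem}
\label{th:main}
Let $k\ge1$ be an integer and let $\alpha\ge 1$. There are a broadcast channel and an integer $n$ such that $M_n(\alpha)>M_k(\alpha)$, where
\begin{enumerate}
\item[(i)] $|\cX|=3$ and $|\cY|=|\cZ|=2$ if $\alpha>1$;
\item[(ii)] $|\cX|=3$, $|\cY|=3$ and $|\cZ|=2$ if $\alpha=1$.
\end{enumerate}
\end{theorem}

The failure persists under small changes of the channel, and it extends to all larger alphabets.

\begin{corollary}
\label{co:open}
Fix $k\ge1$ and alphabets with $|\cX|\ge3$, $|\cY|\ge2$ and $|\cZ|\ge2$. There is a non-empty open set of channels on these alphabets for which no $j$-letter Marton region with $j\le k$ is the capacity region. If $|\cY|\ge3$, the set can be chosen so that none of these regions attains the sum-capacity.
\end{corollary}

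\subsubsection{The channels}
\label{sec:channels}

Let $\cX=\{-1,0,1\}$ and $S=|X|$. The output $Y$ is obtained from $S$ through a binary input channel $P$ with distinct rows. The output $Z$ is binary, with
\begin{equation}
\label{eq:channel}
\Pr(Z=1|X=0)=\tfrac14,\qquad \Pr(Z=1|X=\pm1)=\tfrac34\pm\delta,\qquad 0<\delta\le\tfrac18 .
\end{equation}
The outputs are conditionally independent given $X$. At $\delta=0$, receiver $Z$ would see $S$ through the binary symmetric channel with crossover probability $1/4$, which we call $Q$. We will take $P$ close to $Q$, and then take $\delta$ small.

\subsubsection{Writing on a repetition code}

The sign of $X$ is invisible to $Y$. It is a weak signal for $Z$, available only where $S=1$. We choose $P$ so that $Y$ can be sent slightly more information about $S$ than $Z$ can decode. Part of $S$ must then stay uncertain to $Z$. The sign is coded against $S$ in the manner of Gel'fand and Pinsker \cite{gep80}, and the uncertainty lowers its rate.

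The proof compares two quantities: the information hidden from $Z$ but not from $Y$, and the rate lost by the sign, measured in units of $\delta^2$. On blocks of a fixed length $k$, the first is negligible against the second once $P$ is close to $Q$. Now let $S$ be constant on a long block, and use one sign for the whole block. The first quantity is then at least a fixed multiple of the second, however close $P$ is to $Q$.

\subsubsection{Relationship to earlier methods}

One step of our lower bound uses a second-order expansion of the kind found in \cite{goa12,jon09,nwg10}. Along a perturbation $p(1+\varepsilon L)$, the second-order change in an entropy is governed by a quantity of the form $\E[\E[L|\cdot]^2]$. In \cite{nwg10} such quantities exclude the map $X=U\land V$. Our map $X=SV$ has a similar shape, since $S=0$ forces $X=0$. We use the same quantities to compute the cost of this map, and to make that cost small.

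Combining superposition with Gel'fand--Pinsker coding against another user's codeword is not new. Liu, Mari\'c, Goldsmith and Shamai \cite{lmgs11} proved a single-letter scheme of this kind optimal for the cognitive Z-interference channel with a noiseless primary link. In our channels the corresponding link $P$ is noisy. Finally, the route in \cite{hll26} passed through optimizers with $I(U;V|X)>0$. In our scheme $U$ is a function of $X$, so no such dependence is involved.

\medskip
We derive the corollary first and then prove the theorem.

\section{Proof of Corollary \ref{co:open}}

\begin{proof}
Independent copies of $(U,V,W,X)$ show that $M_j\le M_{k!}$ for all $j\le k$. Apply Theorem \ref{th:main} with $k!$ in place of $k$, taking $\alpha=2$ for the first claim and $\alpha=1$ for the second. Duplicating input symbols and adding outputs of probability zero changes no Marton region. Hence there is a channel on the given alphabets with $M_n(\alpha)>M_{k!}(\alpha)$. It remains to check that each $M_m(\alpha)$ is continuous in the channel.

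Apart from $I(U;V|W)$, which does not involve the channel, the right-hand sides in Bound \ref{bd:inner} are built from entropies and conditional entropies of the output blocks. Entropy is uniformly continuous on a finite simplex. So, given $m$ and $\varepsilon>0$, a small enough change of the channel moves each right-hand side by at most $\varepsilon$, whatever the auxiliaries are. Suppose $(R_1,R_2)$ satisfies the constraints for one of the two channels. Then $((R_1-\varepsilon)^+,(R_2-\varepsilon)^+)$ either is $(0,0)$ or satisfies them for the other. Thus $M_m(\alpha)$ moves by at most $(\alpha+1)\varepsilon/m$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We fix $k$ and $\alpha$, and bound $M_k(\alpha)$ from above and $M_n(\alpha)$ from below to second order in $\delta$. The steps are these.
\begin{enumerate}
\item An information inequality shows that on $k$ letters any uncertainty about $S$ costs rate. (Section \ref{sec:ineq})
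\item The inequality yields an upper bound on $M_k(\alpha)$. (Section \ref{sec:upper})
\item A perturbation of a repetition code yields a lower bound on $M_n(\alpha)$. (Section \ref{sec:lower})
\item We find channels $P$ to which both bounds apply. (Sections \ref{sec:compare}--\ref{sec:sum})
\end{enumerate}

\emph{Notation.} Logarithms are natural, $h$ is the binary entropy function, and $\|\cdot\|_{\TV}$ is half the $\ell_1$ norm. When we work with a block of $m$ letters, $X,S,Y,Z$ denote whole blocks, and $|s|$ is the number of ones in the word $s$. For a law $\pi$ on $\{0,1\}^m$, let $I_P(\pi)$ and $I_Q(\pi)$ be the mutual informations across $P^{\otimes m}$ and $Q^{\otimes m}$. Put
\[
d(\pi)=I_P(\pi)-I_Q(\pi),\qquad \Gamma(\pi)=1-\sum_s\pi(s)^2 .
\]
Thus $\Gamma(\pi)$ is the probability that two independent samples from $\pi$ differ, and $\Gamma(\pi)\ge1-\max_s\pi(s)$.

Let $C$ be the capacity of $P$. As the rows of $P$ are distinct, $C$ is attained by a unique input law $\mathrm{Bern}(p_*)$, with $0<p_*<1$. Define
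\[
\Delta=d(\mathrm{Bern}(p_*)).
\]
By uniqueness of the maximizer, $p_*$ and $\Delta$ are continuous in $P$. We also use the constants
\[
\gamma=\tfrac83=-\tfrac12h''(\tfrac34),\qquad \beta=8^{-k},\qquad b=\beta^3/32 .
\]
On $k$ letters, every transition probability from $X$ to $Z$ lies in $[\beta,1]$.

\begin{remark}
The parameters are chosen in the order $k$ and $\alpha$, then $P$ and $n$, and finally $\delta$. Unless stated otherwise, $O(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$ with the other parameters fixed. The implied constants never depend on the auxiliary random variables being optimized over, or on their alphabets.
\end{remark}

\subsection{Preliminary Estimates}

Let $\mu,\mu'$ be independent, identically distributed random probability vectors, and let $\nu$ be a fixed probability vector. Pinsker's inequality and the triangle inequality give
\begin{equation}
\label{eq:pinsker}
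\E D(\mu\|\nu)\ \ge\ 2\,\E\|\mu-\nu\|_{\TV}^2\ \ge\ \tfrac12\,\E\|\mu-\mu'\|_{\TV}^2 .
\end{equation}
Distinct rows of $Q^{\otimes m}$ are at total variation distance at least $1/2$. Hence
\begin{equation}
\label{eq:IQ}
I_Q(\pi)\ge\Gamma(\pi)/8 .
\end{equation}

\begin{lemma}
\label{le:lip}
Let $K_0,K_1$ be channels on the same alphabets, with all entries at least $\beta$, whose corresponding rows are within $\ell_1$ distance $\varepsilon$. Under any input law $\pi$, their mutual informations differ by at most $\varepsilon\,\Gamma(\pi)/\beta$.
\end{lemma}

\begin{proof}
Put $K_t=(1-t)K_0+tK_1$. The derivative of the mutual information in $t$ is
\[
\sum_s\pi(s)\sum_y\big(K_1(y|s)-K_0(y|s)\big)\log\frac{K_t(y|s)}{(\pi K_t)(y)} .
\]
The numerator and denominator in the logarithm are at least $\beta$, and they differ by at most $1-\pi(s)$. So the logarithm has absolute value at most $(1-\pi(s))/\beta$. Finally, $\sum_s\pi(s)(1-\pi(s))=\Gamma(\pi)$.
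\end{proof}

Next, let $W\to X\to(Y,Z)$ on a block of $m$ letters. Write $\pi$ for the law of $S$, and $\pi_w$ for its law given $W=w$. Then
\begin{equation}
\label{eq:budget}
I(W;Z)-I(W;Y)=\E\,d(\pi_W)-d(\pi)+O(\delta).
\end{equation}
Indeed, at $\delta=0$ the identity is exact, because $I(W;Y)=I_P(\pi)-\E I_P(\pi_W)$ and likewise for $Z$. Restoring $\delta$ moves the law of $Z$, and its law given each $w$, by $O(\delta)$. Entropy is Lipschitz on probability vectors with entries at least $8^{-m}$.

\subsection{An Information Inequality}
\label{sec:ineq}

The upper bound uses two conditions on $P$. Each is required for all laws $\pi$ on $\{0,1\}^k$.
\begin{enumerate}
\item[(A)] $\alpha I_P(\pi)-I_Q(\pi)\ge c\,\Gamma(\pi)$, for some $c>0$ not depending on $\pi$.
\item[(B)] $d(\pi)\le b\,\Gamma(\pi)/1000$.
\end{enumerate}

\begin{lemma}
\label{le:ineq}
Assume (A). For all sufficiently small $\delta$, every Markov chain $(U,V)\to X\to(Y,Z)$ on $k$ letters satisfies
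\begin{equation}
\label{eq:ineq}
I(V;Z)-I(U;V)-\alpha I(X;Y|U)\ \le\ \delta^2\big(\gamma\,\E|S|-b\,\Gamma(\pi)\big)+O(\delta^3),
\end{equation}
where $\pi$ is the law of $S$.
\end{lemma}

It will be essential that $b$ depends neither on $P$ nor on $c$.

\begin{proof}
We may assume that $X=x(U,V)$ is a function of $(U,V)$. To see this, write $X$ as a function of $(U,V,N)$ with $N$ finite and independent of $(U,V)$, and replace $V$ by $(V,N)$. This does not decrease $I(V;Z)$, and it changes no other term. We discard values of $U$ of probability zero, and define $x(u,v)$ arbitrarily on pairs of probability zero. The left-hand side of \eqref{eq:ineq} now equals
\begin{equation}
\label{eq:split}
I(X;Z|U)-\alpha I(X;Y|U)-I(U;V|Z).
\end{equation}

\medskip
\emph{1. A single value of $U$.} Fix $u$. Let $\pi_u$ be the law of $S$ given $U=u$, and let $m_i(s,u)=\E[X_i|S=s,U=u]$. We have $I(X;Y|U=u)=I_P(\pi_u)$ and
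\[
I(X;Z|U=u)=I(S;Z|U=u)+I(X;Z|S,U=u).
\]
Given $U=u$, each row of the channel from $S$ to $Z$ is within $\ell_1$ distance $2k\delta$ of the corresponding row of $Q^{\otimes k}$. Lemma \ref{le:lip} therefore gives
\[
I(S;Z|U=u)\le I_Q(\pi_u)+2k\delta\,\Gamma(\pi_u)/\beta .
\]
Since the channel is memoryless, $I(X;Z|S=s,U=u)\le\sum_iI(X_i;Z_i|S=s,U=u)$. The $i$th term vanishes if $s_i=0$. If $s_i=1$, then with $m=m_i(s,u)$ it equals
\[
h(\tfrac34+\delta m)-\tfrac{1+m}{2}\,h(\tfrac34+\delta)-\tfrac{1-m}{2}\,h(\tfrac34-\delta)=\gamma\delta^2(1-m^2)+O(\delta^3).
\]
Take $\delta$ so small that $2k\delta/\beta\le c/2$. Then (A) gives
\begin{equation}
\label{eq:row}
I(X;Z|U=u)-\alpha I(X;Y|U=u)\le\gamma\delta^2\,\E\big[\,|S|\ \big|\,U=u\big]-\Lambda(u)+O(\delta^3),
\end{equation}
where
\[
\Lambda(u)=\frac c2\,\Gamma(\pi_u)+\gamma\delta^2\sum_s\pi_u(s)\sum_im_i(s,u)^2 .
\]

Call $u$ \emph{regular} if there is a word $s(u)$ such that
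\[
\pi_u(s(u))\ge1-\beta^2/16\qquad\text{and}\qquad |m_i(s(u),u)|\le\tfrac13\ \text{ for all }i .
\]
For regular $u$ we have $\Lambda(u)\ge\frac c2\big(1-\pi_u(s(u))\big)$. If $u$ is not regular, there are two possibilities. Either $\Gamma(\pi_u)>\beta^2/16$, and then $\Lambda(u)\ge c\beta^2/32$. Or some word of probability above $1/2$ has $|m_i|>1/3$ for some $i$, and then $\Lambda(u)\ge\gamma\delta^2/18>\delta^2/8$. Take $\delta$ so small that $\delta^2/8\le c\beta^2/32$. Let $\mathcal E$ be the event that $U$ is not regular, or that it is regular and $S\ne s(U)$. We have shown that
\begin{equation}
\label{eq:E}
\E\Lambda(U)\ge\frac{\delta^2}{8}\Pr(\mathcal E).
\end{equation}

\medskip
\emph{2. Two values of $U$.} Write $\mu_{u,z}$ for the law of $V$ given $U=u$ and $Z=z$. We claim that if $u,u'$ are regular and $s(u)\ne s(u')$, then
\begin{equation}
\label{eq:pair}
t:=\max_z\|\mu_{u,z}-\mu_{u',z}\|_{\TV}\ \ge\ \beta\delta/4 .
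\end{equation}
Suppose instead that $t<\beta\delta/4$; in particular $t\le\beta/32$. After exchanging $u$ and $u'$ if necessary, choose $i$ with $s_i(u)=1$ and $s_i(u')=0$. Define
\[
F_\pm=\{v:\ x_i(u,v)=\pm1,\ x_i(u',v)=0\}.
\]
By regularity, given $U=u$ each of the events $X_i=1$ and $X_i=-1$ has probability at least $1/4$. Given $U=u'$, the event $X_i\ne0$ has probability at most $\beta^2/16$. By Bayes' rule, further conditioning on $Z=z$ multiplies the probability of any set of values of $V$ by a factor in $[\beta,1/\beta]$. Hence, for every $z$,
\[
\mu_{u,z}(F_\pm)\ge\frac\beta4-\Big(\frac{\beta}{16}+t\Big)\ge\frac\beta8+t,
\qquad\text{and so}\qquad \mu_{u',z}(F_\pm)\ge\frac\beta8 .
\]
It follows that
\begin{equation}
\label{eq:logs}
\big|\log\mu_{u,z}(F_\pm)-\log\mu_{u',z}(F_\pm)\big|\le 8t/\beta .
\end{equation}

Take two words $z,z'$ that differ only in position $i$, with $z_i=1$ and $z_i'=0$. Consider the cross-ratio
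\[
r(u)=\frac{\mu_{u,z}(F_+)\,\mu_{u,z'}(F_-)}{\mu_{u,z'}(F_+)\,\mu_{u,z}(F_-)},
\]
and define $r(u')$ in the same way, with the same sets $F_\pm$. For $v\in F_\pm$, the ratio $T(z|x(u,v))/T(z'|x(u,v))$ equals $(\frac34\pm\delta)/(\frac14\mp\delta)$. The corresponding ratio for $u'$ equals $1/3$ on both sets. Therefore $r(u')=1$, while
\[
\log r(u)=\log\frac{\frac34+\delta}{\frac14-\delta}-\log\frac{\frac34-\delta}{\frac14+\delta}\ \ge\ 8\delta,
\]
because $\log\frac{x}{1-x}$ has derivative at least $4$. Four applications of \eqref{eq:logs} give $8\delta\le32t/\beta$. This contradicts our supposition and proves \eqref{eq:pair}.

\medskip
\emph{3. Averaging.} Let $(U',S')$ be an independent copy of $(U,S)$. Let $\mathcal F$ be the event that $U$ and $U'$ are regular and $s(U)\ne s(U')$. Using $p(z|u)\ge\beta$, then \eqref{eq:pinsker}, and then \eqref{eq:pair}, we get
\[
I(U;V|Z)\ge\beta\sum_z\E D\big(\mu_{U,z}\,\big\|\,p_{V|Z=z}\big)
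\ge\frac\beta2\sum_z\E\|\mu_{U,z}-\mu_{U',z}\|_{\TV}^2
\ge b\,\delta^2\Pr(\mathcal F).
\]
Also $\Gamma(\pi)=\Pr(S\ne S')\le2\Pr(\mathcal E)+\Pr(\mathcal F)$, and $2b\le1/8$. Together with \eqref{eq:E}, this yields
\[
\E\Lambda(U)+I(U;V|Z)\ge b\,\delta^2\,\Gamma(\pi).
\]
Averaging \eqref{eq:row} over $u$ and substituting in \eqref{eq:split} proves the lemma.
\end{proof}

\subsection{Upper Bound for $k$ Letters}
\label{sec:upper}

\begin{lemma}
\label{le:upper}
If $P$ satisfies (A) and (B), then
\[
M_k(\alpha)\le\alpha C+\delta^2(\gamma p_*-1000\Delta)+o(\delta^2).
\]
\end{lemma}

\begin{proof}
Let $(R_1,R_2)$ satisfy Bound \ref{bd:inner} on $k$ letters. Put $\kappa=1000\delta^2$, which is at most $1$ for small $\delta$. As in \cite{jon09,ggny14}, we bound the minimum by a weighted average, here $(1-\kappa)I(W;Y)+\kappa I(W;Z)$. Adding $\alpha-1$ times the first constraint to the third gives
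\[
\alpha R_1+R_2\le\alpha I(U,W;Y)+I(V;Z|W)-I(U;V|W)+\kappa\big(I(W;Z)-I(W;Y)\big).
\]
Now $I(U,W;Y)=I_P(\pi)-I(X;Y|U,W)$. Apply Lemma \ref{le:ineq} given each value of $W$, and apply \eqref{eq:budget} to the last term. This gives
\begin{align*}
\alpha R_1+R_2\le{}&\alpha I_P(\pi)+\delta^2\big(\gamma\,\E|S|-1000\,d(\pi)\big)\\
&+\delta^2\,\E\big[1000\,d(\pi_W)-b\,\Gamma(\pi_W)\big]+O(\delta^3).
\end{align*}
The expectation on the second line is non-positive by (B).

The function $I_P$ on laws over $\{0,1\}^k$ has maximum $kC$. Its only maximizer is $\pi_*=\mathrm{Bern}(p_*)^{\otimes k}$, since the optimal output law is unique and the rows of $P^{\otimes k}$ are linearly independent. By compactness, any laws maximizing the right-hand side of the first line converge to $\pi_*$ as $\delta\to0$. That maximum is therefore at most $\alpha kC+k\delta^2(\gamma p_*-1000\Delta)+o(\delta^2)$. Divide by $k$.
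\end{proof}

\subsection{Lower Bound from a Repetition Code}
\label{sec:lower}

Fix $\theta\in\{\frac12,\frac23\}$, and define $\sigma\in(0,1)$ by $3^\sigma/(3^\sigma+3^{1-\sigma})=\theta$. For a binary input channel $K$, consider the Chernoff coefficient
\[
\rho(K)=\sum_yK(y|1)^\sigma K(y|0)^{1-\sigma}.
\]
Let $n$ be a multiple of $6$, let $j_0=\theta n$, and define $q$ by $q/(1-q)=3^{n-2j_0}$. The \emph{repetition law} $\lambda_n$ puts mass $q$ on the word $1^n$ and mass $1-q$ on the word $0^n$. Send $S\sim\lambda_n$ through $Q^{\otimes n}$, and let $J$ be the number of ones received. Then
\begin{align*}
a_j&:=\Pr(S=1^n,J=j)=q\binom nj\frac{3^j}{4^n},\\
a_j'&:=\Pr(S=0^n,J=j)=(1-q)\binom nj\frac{3^{n-j}}{4^n}.
\end{align*}
Our choice of $q$ makes $a_{j_0}=a'_{j_0}$. Call this common value $A_n$.

\subsubsection{Two estimates for the repetition law}

\begin{lemma}
\label{le:rep}
For every multiple $n$ of $6$,
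\begin{equation}
\label{eq:window}
\sum_j(j-j_0)^2\frac{a_ja_j'}{a_j+a_j'}\le\frac{63}{2}A_n .
\end{equation}
If $\rho(P)<\rho(Q)$, then $d(\lambda_n)>A_n$ for all sufficiently large such $n$.
\end{lemma}

\begin{proof}
We have
\[
\frac{a_{j-1}}{a_j}=\frac{j}{3(n-j+1)}\le\frac23\quad(j\le j_0),\qquad
\frac{a'_{j+1}}{a'_j}=\frac{n-j}{3(j+1)}\le\frac13\quad(j\ge j_0).
\]
Since $a_ja_j'/(a_j+a_j')\le\min\{a_j,a_j'\}$, the sum in \eqref{eq:window} is at most
\[
A_n\sum_{l\ge1}l^2\Big(\big(\tfrac23\big)^l+\big(\tfrac13\big)^l\Big)=A_n\big(30+\tfrac32\big).
\]

For the second claim, note that $d(\lambda_n)$ is the equivocation of $S$ across $Q^{\otimes n}$ minus its equivocation across $P^{\otimes n}$. The event $J=j_0$ alone contributes $2A_n\log2$ to the former. There is a constant $c_\sigma$ with $h(x)\le c_\sigma x^\sigma(1-x)^{1-\sigma}$ on $[0,1]$. So the latter is at most $c_\sigma q^\sigma(1-q)^{1-\sigma}\rho(P)^n$. On the other hand,
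\begin{align*}
A_n=a_{j_0}^\sigma(a'_{j_0})^{1-\sigma}
&=q^\sigma(1-q)^{1-\sigma}\rho(Q)^n\binom n{j_0}\theta^{j_0}(1-\theta)^{n-j_0}\\
&\ge\frac{q^\sigma(1-q)^{1-\sigma}\rho(Q)^n}{n+1},
\end{align*}
because $j_0$ is the mode of the binomial law with parameters $n$ and $\theta$. Hence
\[
d(\lambda_n)\ge A_n\Big(2\log2-c_\sigma(n+1)\big(\rho(P)/\rho(Q)\big)^n\Big),
\]
and $2\log2>1$.
\end{proof}

\subsubsection{Perturbing by the sign}

Let $S$ have any law on $\{0,1\}^n$, and let $f$ be a real function on $\{0,1\}^n$. For small $\delta$, define $V\in\{-1,1\}$ and $X$ by
\begin{equation}
\label{eq:sign}
\Pr(V=v|S=s)=\tfrac12\big(1+\delta vf(s)\big),\qquad X=(VS_1,\dots,VS_n).
\end{equation}
Let $p_0(s,z)$ be the law of $(S,Z)$ at $\delta=0$. From \eqref{eq:channel},
\[
p(v,s,z)=\tfrac12p_0(s,z)\big(1+\delta vL(s,z)+O(\delta^2)\big),\qquad
L(s,z)=f(s)+\tfrac{16}{3}\sum_is_i\big(z_i-\tfrac34\big).
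\]
In the next two displays, moments of $L$ are taken under $p_0$. Let $G$ stand for either $S$ or $Z$. Then $\Pr(V=1|G)=\frac12(1+\delta\,\E[L|G])+O(\delta^2)$, and the law of $G$ is within $O(\delta^2)$ of its law under $p_0$. Therefore
\[
H(V|G)=\log2-\tfrac{\delta^2}{2}\,\E\big[\E[L|G]^2\big]+O(\delta^3).
\]
Since $\Var(L|S)=\frac{16}{3}|S|=2\gamma|S|$, we obtain
\begin{align}
I(V;Z)-I(V;S)&=\tfrac{\delta^2}{2}\Big(\E\big[\E[L|Z]^2\big]-\E\big[\E[L|S]^2\big]\Big)+O(\delta^3)\nonumber\\
&=\delta^2\Big(\gamma\,\E|S|-\tfrac12\,\E\,\Var(L|Z)\Big)+O(\delta^3).\label{eq:second}
\end{align}

We use \eqref{eq:second} in two settings. If $S$ is a constant word, we take $f=0$, and $\Var(L|Z)=0$. If $S\sim\lambda_n$, we take
\begin{equation}
\label{eq:f}
f(0^n)=0,\qquad f(1^n)=\tfrac{16}{3}\big(\tfrac{3n}{4}-j_0\big).
\end{equation}
Then $L=\frac{16}{3}(J-j_0)\mathbf 1\{S=1^n\}$, so $L$ vanishes exactly where $Z$ is least sure of $S$. By \eqref{eq:window},
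\begin{equation}
\label{eq:448}
\tfrac12\,\E\,\Var(L|Z)=\frac{128}{9}\sum_j(j-j_0)^2\frac{a_ja_j'}{a_j+a_j'}\le448A_n .
\end{equation}
The constant $448$ does not depend on $n$ or on $P$.

\subsubsection{The rate pair}

\begin{lemma}
\label{le:lower}
Suppose that $d(\lambda_n)\ge A_n$, that $0<896\Delta<\gamma p_*$, and that
\[
\tau:=2n\Delta/A_n\le\min\{p_*,1-p_*\}^n .
\]
Then $M_n(\alpha)\ge\alpha C+\delta^2(\gamma p_*-896\Delta)-O(\delta^3)$.
\end{lemma}

\begin{proof}
Let $\pi_*=\mathrm{Bern}(p_*)^{\otimes n}$. Let $W$ take values in $\{0,1\}^n\cup\{\star\}$, with
\[
\Pr(W=\star)=\tau,\qquad \Pr(W=s)=\pi_*(s)-\tau\lambda_n(s).
\]
These numbers are non-negative by the bound on $\tau$. Given $W=s$, put $S=s$ and use \eqref{eq:sign} with $f=0$. Given $W=\star$, let $S\sim\lambda_n$ and use \eqref{eq:sign} with $f$ as in \eqref{eq:f}. Finally, put $U=S$.

The law of $S$ is $\pi_*$, so $I(U,W;Y)=nC$. Since $d$ vanishes on point masses, \eqref{eq:budget} gives
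\[
I(W;Z)-I(W;Y)=\tau\,d(\lambda_n)-n\Delta+O(\delta)\ge n\Delta-O(\delta),
\]
which is positive for small $\delta$. The minimum in Bound \ref{bd:inner} is therefore $I(W;Y)$. By \eqref{eq:second} and \eqref{eq:448},
\begin{align*}
R_2:=I(V;Z|W)-I(U;V|W)&\ge\delta^2(\gamma np_*-448\tau A_n)-O(\delta^3)\\
&=n\delta^2(\gamma p_*-896\Delta)-O(\delta^3),
\end{align*}
which is also positive for small $\delta$. Together with $R_1=nC$, this rate satisfies all three constraints of Bound \ref{bd:inner} on $n$ letters. Divide by $n$.
\end{proof}

\subsection{Comparing the Two Bounds}
\label{sec:compare}

\begin{lemma}
\label{le:compare}
Let $P^\circ$ be a binary input channel with distinct rows such that $\Delta(P^\circ)=0$ and $\rho(P^\circ)<\rho(Q)$. Suppose that $P^\circ$ is the limit of a sequence of channels $P$, each satisfying (A), (B) and $\Delta(P)>0$. Then, for one of these channels and some $n$, we have $M_n(\alpha)>M_k(\alpha)$ for all sufficiently small $\delta>0$.
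\end{lemma}

\begin{proof}
By Lemma \ref{le:rep}, we can fix $n$ so that $d(\lambda_n)>A_n$ for $P^\circ$. The law $\lambda_n$ and the number $A_n$ do not depend on $P$, so this inequality holds for all $P$ near $P^\circ$. Along the sequence, $\Delta(P)\to0$ and $p_*(P)\to p_*(P^\circ)\in(0,1)$. Hence some member $P$ of the sequence meets the hypotheses of both Lemma \ref{le:upper} and Lemma \ref{le:lower}. For this $P$,
\[
M_n(\alpha)-M_k(\alpha)\ge104\,\Delta\,\delta^2-o(\delta^2).\qedhere
\]
\end{proof}

It remains to construct $P^\circ$ in the two cases of the theorem.

\subsection{Proof for Case $\alpha>1$}
\label{sec:binary}

Take $\theta=2/3$, so that $3^\sigma=2\cdot3^{1-\sigma}$ and $2\sigma=1+\log_32$. For $|\eta|+|t|\le1/8$, let $P_{\eta,t}$ be the binary output channel with
\[
P_{\eta,t}(1|0)=\tfrac14-\eta-t,\qquad P_{\eta,t}(1|1)=\tfrac34-\eta+t .
\]
Thus $P_{0,0}=Q$.

\medskip
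\emph{1. Conditions (A) and (B).} On $k$ letters, Lemma \ref{le:lip} gives
\[
|d(\pi)|\le2k(|\eta|+|t|)\,\Gamma(\pi)/\beta .
\]
So (B) holds for $(\eta,t)$ near the origin. Condition (A) holds there too, since by \eqref{eq:IQ}
\[
\alpha I_P(\pi)-I_Q(\pi)=(\alpha-1)I_Q(\pi)+\alpha d(\pi)\ge\Big(\frac{\alpha-1}{8}-\frac{2\alpha k(|\eta|+|t|)}{\beta}\Big)\Gamma(\pi).
\]

\medskip
\emph{2. The Chernoff coefficient.} At the origin,
\[
\frac{\partial}{\partial\eta}\rho(P_{\eta,t})=-3^\sigma\Big(1-\frac{2\sigma}{3}\Big)+3^{1-\sigma}\,\frac{1+2\sigma}{3}=-3^{1-\sigma}\Big(\frac23-\log_32\Big).
\]
This is negative because $2^3<3^2$. Hence there is $\omega>0$ such that $\rho(P_{\eta,t})<\rho(Q)$ whenever $\eta>0$ is small enough and $|t|\le\omega\eta$.

\medskip
\emph{3. The sign of $\Delta$.} The function $d(\mathrm{Bern}(p))$ is smooth in $(p,\eta,t)$, and it vanishes when $\eta=t=0$. At $(p,\eta,t)=(\frac12,0,0)$, its derivative in $\eta$ is $0$ and its derivative in $t$ is $h'(\frac14)=\log3$. As $(\eta,t)\to0$ we have $p_*\to\frac12$, and therefore
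\[
\Delta(P_{\eta,t})=t\log3+o(|\eta|+|t|).
\]
So for small $\eta>0$, $\Delta$ is negative at $t=-\omega\eta$ and positive at $t=\omega\eta$.

\medskip
Fix $\eta>0$ small enough that all three steps apply for $|t|\le\omega\eta$. Let $t_0$ be the largest zero of $t\mapsto\Delta(P_{\eta,t})$ in this interval. Then $P^\circ=P_{\eta,t_0}$ and the channels $P_{\eta,t}$ with $t\downarrow t_0$ satisfy the hypotheses of Lemma \ref{le:compare}. This proves part (i) of Theorem \ref{th:main}.

\subsection{Proof for Case $\alpha=1$}
\label{sec:sum}

Take $\theta=\sigma=1/2$. Fix $\eta>0$ with $2k\eta/\beta\le b/1000$. Let $B$ be the binary symmetric channel with crossover probability $\frac14-\eta$. Let $P_e$ be $B$ followed by an erasure with probability $e$, so that $P_e$ has three outputs and $p_*=\frac12$. Write
\[
\phi(x)=\log2-h\big(\tfrac{1-x}{2}\big),\qquad \psi(x)=1-\sqrt{1-x^2},\qquad x_0=\tfrac12+2\eta .
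\]
Define $e_0\in(0,1)$ by $(1-e_0)\phi(x_0)=\phi(\frac12)$, and put $P^\circ=P_{e_0}$. Then $\Delta(P_e)=(e_0-e)\phi(x_0)$. This is zero at $e_0$ and positive for $e<e_0$.

\medskip
\emph{1. Condition (B).} Data processing and Lemma \ref{le:lip} give
\[
I_{P_e}(\pi)\le I_B(\pi)\le I_Q(\pi)+2k\eta\,\Gamma(\pi)/\beta ,
\]
which implies (B).

\medskip
\emph{2. Condition (A).} We first show that $I_{P^\circ}(\pi)\ge I_Q(\pi)$. For one letter this is a case of a result of Geng, Nair, Shamai and Wang \cite{gnsw10}, and we recall the argument. The channel $P^\circ$ is equivalent to a binary symmetric channel whose crossover probability $\xi\in\{\frac14-\eta,\frac12\}$ is random and known to the receiver, with $\E h(\xi)=h(\frac14)$. Write $p*a=p(1-a)+(1-p)a$. By the lemma of Wyner and Ziv \cite{wyz73}, the map $x\mapsto h(p*h^{-1}(x))$ is convex, where $h^{-1}$ takes values in $[0,\frac12]$. Hence
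\[
I_{P^\circ}(\mathrm{Bern}(p))=\E h(p*\xi)-\E h(\xi)\ge h(p*\tfrac14)-h(\tfrac14)=I_Q(\mathrm{Bern}(p)).
\]
For $k$ letters we use the standard telescoping argument \cite{egk11}. Let $\tilde Y$ and $\tilde Z$ be conditionally independent outputs of $P^\circ$ and $Q$, and let $G_i=(\tilde Y_1,\dots,\tilde Y_{i-1},\tilde Z_{i+1},\dots,\tilde Z_k)$. Then
\[
I_{P^\circ}(\pi)-I_Q(\pi)=\sum_i\big(I(S_i;\tilde Y_i|G_i)-I(S_i;\tilde Z_i|G_i)\big)\ge0 .
\]

Now let $e<e_0$. Couple the erasures so that every position erased by $P_e$ is also erased by $P^\circ$. With probability $(e_0-e)^k$, the channel $P^\circ$ erases all positions and $P_e$ erases none. Since $Q$ is a degraded version of $B$, \eqref{eq:IQ} gives
\[
I_{P_e}(\pi)\ge I_{P^\circ}(\pi)+(e_0-e)^kI_B(\pi)\ge I_Q(\pi)+\frac{(e_0-e)^k}{8}\,\Gamma(\pi).
\]
This is (A) with $\alpha=1$.

\medskip
\emph{3. The Chernoff coefficient.} We have $1-\rho(Q)=\psi(\frac12)$ and $1-\rho(P^\circ)=(1-e_0)\psi(x_0)$. Moreover,
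\[
\psi(x)=\sum_{j\ge1}\binom{2j}{j}\frac{x^{2j}}{4^j(2j-1)},\qquad \phi(x)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)} .
\]
The ratio of the $j$th coefficients is $2j\binom{2j}{j}4^{-j}$, which is strictly increasing in $j$. Hence $\psi/\phi$ is strictly increasing on $(0,1)$, and
\[
1-\rho(P^\circ)=\phi(\tfrac12)\,\frac{\psi(x_0)}{\phi(x_0)}>\psi(\tfrac12)=1-\rho(Q).
\]

\medskip
Lemma \ref{le:compare} now applies to the channels $P_e$ with $e\uparrow e_0$. This proves part (ii), and with it Theorem \ref{th:main}. \qed

\section{Conclusion}

Three inputs and binary outputs are enough to defeat Marton's inner bound, and also any given finite-letter extension of it. The gain comes from a repetition code carrying one weak sign, and it is computed by a second-order perturbation. Our constants make the gain very small, and we have not tried to optimize them.

Three questions are not settled here. First, our channel depends on $k$; we do not show that one ternary input channel defeats all $k$ at once. Second, our sum-rate example uses a third output symbol at one receiver, and we do not know whether it is needed. Third, the construction needs two input symbols that are nearly alike and a third that differs from both. It therefore says nothing about binary inputs. There, the inequality of \cite{nwg10} reduces Marton's sum-rate to that of randomized time-division, and whether this is the sum-capacity remains open.

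\end{document}
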